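# The 50% Conditional Power Rule for Trials with Any Number of Interim Analyses

Claude

*Autonomous unpublished manuscript*

**Abstract**: The 50% rule of Chen, DeMets and Lan allows the sample size of a trial to be increased, without weighting the test statistic, if conditional power is at least one half. Existing proofs cover an increase at the last interim analysis, while support for earlier increases comes from simulation. This paper settles the question for normal data with known variance. If the final analysis is postponed and its critical value is recomputed by ordinary error spending, the rule controls the Type I error rate for any number of interim analyses, any efficacy boundary and repeated increases of any size. The proof rests on the borderline mean, the expected interim result of a trial that ends exactly on its final critical value. The borderline mean also provides a larger region of permissible increases, which extends down to 28% conditional power in a Pocock design with three analyses. In contrast, the rule can inflate the Type I error rate if the planned critical value is kept, by a factor of almost two in the worst case, or if the remaining interim analyses are postponed too.

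**Key Words**: Adaptive Design; Conditional Error; Conditional Power; Correlation Inequality; Group Sequential Trial; Sample Size

## 1 Introduction

The sample size of a clinical trial is based on an effect size that is uncertain at the planning stage, so investigators often wish to increase it after an interim analysis. An unrestricted data-dependent increase can more than double the Type I error rate of the conventional test (Proschan and Hunsberger, 1995). The error rate can be preserved by weighting the stages (Cui et al., 1999; Lehmacher and Wassmer, 1999) or by preserving the conditional error (Müller and Schäfer, 2001). However, the final decision then depends on how the observations are split between the stages, a feature criticised by Burman and Sonesson (2006).

Chen et al. (2004) found a simple alternative. The unweighted test remains valid if the sample size is increased only when conditional power, evaluated at the current effect estimate, is at least 50%. They proved this for one interim analysis and reported simulations for trials with two or more. Gao et al. (2008), Mehta and Pocock (2011) and Broberg (2013) showed that lower conditional power is acceptable if the increase is sufficiently large. This led to the widely used "promising zone" designs.

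These guarantees for the unweighted test concern a decision after which only the final analysis remains. The conditional error is then a single normal tail probability. At an earlier analysis it is a multivariate normal probability that involves all remaining efficacy bounds. To my knowledge, it has remained open whether the 50% rule is valid in this situation.

I show that the answer depends on how the trial is extended. Suppose that the interim analyses take place as planned and the final analysis spends the remaining Type I error (Section 2). Then the 50% rule is valid for every efficacy boundary, and it may be applied at every interim analysis of the same trial (Section 3). The threshold can even be lowered below 50% without any condition on the size of the increase. Section 4 shows that the rule fails under two other natural conventions. Section 5 gives thresholds for standard designs and Section 6 discusses limitations. Proofs are given in the Appendix.

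## 2 Sample Size Increases in Group Sequential Trials

Consider a test of $H_0$: $\theta\le 0$ at one-sided level $\alpha<1/2$. In the usual normal model (Jennison and Turnbull, 2000), the score statistic $W(t)$ is a Brownian motion with drift $\theta$, and the information $t$ is proportional to the sample size. The effect estimate is $W(t)/t$ and the $z$-statistic is $W(t)/\sqrt t$. Let $\Phi$ and $\varphi$ denote the standard normal distribution and density functions, $\varphi_\Delta$ the $N(0,\Delta)$ density, and $z_\alpha=\Phi^{-1}(1-\alpha)$.

### 2.1 The 50% Rule

There are $k$ interim analyses at information levels $0<t_1<\dots<t_k$. The trial stops and rejects $H_0$ at the first analysis $j$ with $W(t_j)\ge u_j$. The value $u_j=\infty$ is allowed and means that analysis $j$ has no efficacy test. The only assumption on the bounds is that the probability $\alpha_0$ of an interim rejection under $\theta=0$ is smaller than $\alpha$.

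If the final analysis takes place at information $T>t_k$, its bound $u(T)$ is defined by

$$
\Pr\nolimits_0\{W(t_i)<u_i \text{ for all } i\le k,\ W(T)\ge u(T)\}=\alpha-\alpha_0. \tag{1}
$$

This is the standard error spending calculation (Lan and DeMets, 1983). It treats $T$ as if it had been fixed in advance and makes no use of the observed interim results. The event $W(T)\ge u(T)$ is contained in a rejection region of probability $\alpha$, so $u(T)\ge z_\alpha\sqrt T>0$.

Suppose $W(t_j)=w<u_j$ is observed. The conditional power at the current estimate $w/t_j$, calculated as usual for the final analysis only, is

$$
\Phi\left(\frac{Tw/t_j-u(T)}{\sqrt{T-t_j}}\right).
$$

It is at least 50% if and only if

$$
w\ge t_j\,u(T)/T. \tag{2}
$$

Let $T_0$ be the planned final information and $T_j\ge T_{j-1}$ its value after analysis $j$. The choice of $T_j$ may depend in any way on what is known at that time, of which the future increments of $W$ are independent. The *50% rule* requires $T_j=T_{j-1}$ unless (2) holds with $T=T_{j-1}$. A trial that has not stopped early rejects $H_0$ if $W(T_k)\ge u(T_k)$.

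As an example, take the design of O'Brien and Fleming (1979) with $\alpha=0.025$, $t_1=1$, $t_2=2$ and $T_0=3$. Here $u_1=u_2=u(T_0)=3.471$. The rule permits an increase at the first analysis if the $z$-statistic is at least 1.16.

### 2.2 Assessing the Type I Error Rate

The conditional error at analysis $j$ is

$$
A_j(w,T)=\Pr\nolimits_0\{W(t_i)\ge u_i \text{ for some } i\ge j, \text{ or } W(T)\ge u(T)\mid W(t_j)=w\}. \tag{3}
$$

By the principle of Müller and Schäfer (2001), changes of $T$ are harmless if they never increase (3).

A converse will also be useful. Suppose that the conditional error has a positive derivative in $T$ at $(w_0,T_0)$, where $w_0<u_j$. By continuity there is an $\varepsilon>0$ such that replacing $T_0$ by $T_0+\varepsilon$ increases the conditional error for all $w\in[w_0,w_0+\varepsilon]$. The trial reaches this interval with positive probability. A rule that makes only this change therefore has a Type I error rate above $\alpha$.

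## 3 The Borderline Mean

To study how (3) depends on $T$, I start from the end of the trial. Suppose that no interim bound has been crossed and the final result is exactly borderline significant, $W(T)=u(T)$. Whatever the value of $\theta$, the interim results $X_i=W(t_i)$ then have density proportional to

$$
\exp\left\{-\sum_{i=1}^k\frac{(x_i-x_{i-1})^2}{2(t_i-t_{i-1})}-\frac{(u(T)-x_k)^2}{2(T-t_k)}\right\}\prod_{i=1}^k 1\{x_i<u_i\}, \tag{4}
$$

where $x_0=t_0=0$. Write $E_T$ for expectation under (4). The *borderline mean* at analysis $j$ is

$$
m_j(T)=E_T(X_j). \tag{5}
$$

### 3.1 Properties

The borderline mean never exceeds the threshold (2) of the 50% rule. Let $f_i$ be the marginal density of $X_i$ under (4) at its upper endpoint $u_i$, with $f_i=0$ if $u_i=\infty$. Then

$$
m_j(T)=\frac{t_j\,u(T)}{T}-\sum_{i=1}^k\left\{\min(t_i,t_j)-\frac{t_it_j}{T}\right\}f_i\ \le\ \frac{t_j\,u(T)}{T}. \tag{6}
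$$

The inequality is strict as soon as one bound $u_i$ is finite.

Secondly, the borderline mean cannot rise when the trial is extended:

$$
\frac{d\,m_j(T)}{dT}\le 0. \tag{7}
$$

Thirdly, the regression of the last interim result on any earlier one,

$$
g_j(w)=E_T(X_k\mid X_j=w),\quad\text{is nondecreasing and concave in } w. \tag{8}
$$

Both (7) and (8) follow from the signs of the second and third central moments of (4), see Appendices A and B.

The link with the conditional error is the identity

$$
\frac{\partial A_j(w,T)}{\partial T}=\frac{D_j(w,T)}{2(T-t_k)}\,\{m_k(T)-g_j(w)\},\qquad w<u_j, \tag{9}
$$

where $D_j(w,T)>0$ is given in Appendix B. If $w\ge m_j(T)$, then (8) and Jensen's inequality give

$$
m_k(T)=E_T\,g_j(X_j)\le g_j(m_j(T))\le g_j(w),
$$

so (9) is not positive. By (7), the condition $w\ge m_j(T)$ continues to hold as $T$ increases. Therefore

$$
A_j(w,T')\le A_j(w,T)\qquad\text{whenever } T'\ge T \text{ and } w\ge m_j(T). \tag{10}
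$$

### 3.2 Validity of the 50% Rule

Inequality (10) leads to the main result, proved in Appendix C.

*Suppose that at each interim analysis $j$ the final information is left unchanged unless $W(t_j)\ge m_j(T_{j-1})$, in which case it may be increased by an arbitrary data-dependent amount. If the final bound is calculated from (1), then*

$$
\Pr\nolimits_\theta(\text{reject } H_0)\le\alpha\qquad\text{for all }\theta\le 0. \tag{11}
$$

*In particular, by (6), the 50% rule controls the Type I error rate for any number and spacing of interim analyses and any efficacy boundary.*

After a first increase, conditional power may be calculated either for the current or for the originally planned sample size, since (7) covers both choices. The trial may also be stopped for futility at any time, provided that such stopping is not used to relax the efficacy bounds.

### 3.3 Sharpness

At the last interim analysis we have $g_k(w)=w$, so the sign of (9) is that of $m_k(T)-w$. Together with (7), this gives

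$$
A_k(w,T')\le A_k(w,T)\qquad\text{whenever }\{w-m_k(T)\}(T'-T)\ge0,\quad T'>t_k. \tag{12}
$$

Thus every increase is permissible above the borderline mean and every decrease is permissible below it. A sufficiently small change in the opposite direction increases the conditional error. The threshold $m_k(T)$ is therefore exact.

If all $u_i=\infty$, then (6) is an equality and $g_j$ is linear and strictly increasing. The derivative (9) is then positive whenever conditional power is below 50%. At no analysis can 50% be replaced by a smaller value that works for all designs and all increases.

## 4 Other Ways to Extend the Trial

### 4.1 Keeping the Planned Critical Value

One might prefer to keep the planned critical value $c=u(T_0)/\sqrt{T_0}$ for the final $z$-statistic, and so use the bound $c\sqrt T$ in place of $u(T)$ in (2) and (3). The derivative of the conditional error at $T=T_0$ is then

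$$
\frac{D_j(w,T_0)}{2(T_0-t_k)}\left\{\frac{t_k\,u(T_0)}{T_0}-g_j(w)\right\}. \tag{13}
$$

For $j=k$ this changes sign at exactly 50% conditional power, in agreement with Chen et al. (2004).

The situation is different at an earlier analysis. Suppose that the threshold $w_0=t_ju(T_0)/T_0$ is below $u_j$, so that an increase is possible, and that at least one later interim bound is finite. Then (13) is strictly positive at $w=w_0$, as shown in Appendix D. Hence *for every such design, some sample size rule obeys the 50% rule and has a Type I error rate above $\alpha$*.

The excess can be considerable for extreme designs. With $k$ interim analyses, the Type I error rate can be made arbitrarily close to

$$
\alpha+(1-2^{1-k})\,\alpha(1-\alpha). \tag{14}
$$

For $\alpha=2.5\%$ this is 3.7% with two interim analyses and approaches 4.9% with many. It is close to the worst case, because the error rate is always below $2\alpha$.

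### 4.2 Postponing the Interim Analyses

A second option is to multiply the information at all analyses after the $j$th by a common factor $\gamma\ge1$, keeping their critical values on the $z$-scale. Write $t_{k+1}=T_0$ and $u_{k+1}=u(T_0)$. The conditional error is nonincreasing in $\gamma$ if

$$
w\ge t_j\,u_{j+1}/t_{j+1}, \tag{15}
$$

that is, if conditional power for the *next* analysis is at least 50%.

Conditional power of 50% for the final analysis is not sufficient. Take three analyses at information 1, 2 and 3, and let $w=u_3/3<u_1$ be the threshold (2) at the first of them. The derivative of the conditional error at $\gamma=1$ is

$$
\tfrac12\,\varphi(u_2-w)\left\{(u_2-2w)\,\Phi(u_3-u_2)-\tfrac12\,\varphi(u_3-u_2)\right\}. \tag{16}
$$

This is positive if $\alpha\le0.05$ and $\sqrt{2/3}\,u_3\le u_2\le u_3$, see Appendix D. The 50% rule therefore fails for the boundaries of Pocock (1977), of O'Brien and Fleming (1979), and for all boundaries of Wang and Tsiatis (1987) between them.

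Recomputing the critical values does not provide a general remedy here. If $u_1=\infty$, the error spent at each analysis does not depend on $\gamma$. Recomputation then changes nothing, and (16) remains positive under the same conditions.

## 5 Thresholds for Standard Designs

Table 1 compares the two thresholds for equally spaced analyses and $\alpha=0.025$. The final critical values are 2.178 and 2.289 for the Pocock designs and 1.977 and 2.004 for the O'Brien–Fleming designs (Jennison and Turnbull, 2000). The borderline means follow from (6), which here requires only univariate and bivariate normal probabilities.

| Boundary | $k$ | $j$ | Efficacy bound | 50% threshold | Borderline mean | Conditional power |
|---|---|---|---|---|---|---|
| Pocock | 1 | 1 | 2.18 | 1.54 | 1.31 | 32% |
| Pocock | 2 | 1 | 2.29 | 1.32 | 1.05 | 28% |
| Pocock | 2 | 2 | 2.29 | 1.87 | 1.62 | 30% |
| O'Brien–Fleming | 1 | 1 | 2.80 | 1.40 | 1.36 | 47% |
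| O'Brien–Fleming | 2 | 1 | 3.47 | 1.16 | 1.09 | 44% |
| O'Brien–Fleming | 2 | 2 | 2.45 | 1.64 | 1.54 | 42% |

*Table 1: Bounds and thresholds on the $z$-scale at analysis $j$ of a trial with $k$ interim analyses. The last column gives the conditional power at the borderline mean.*

The gain is larger for the Pocock designs, which spend more error early. Unlike the extended promising zone of Mehta and Pocock (2011), these thresholds do not commit the investigator to an increase of some minimum size.

The price is a larger final critical value. As shown in Appendix B, $u(T)/\sqrt T$ is nondecreasing in $T$ with limit $z_{(\alpha-\alpha_0)/(1-\alpha_0)}$. In the example of Section 2.1 it rises from 2.00 towards 2.10. For the corresponding Pocock design it rises from 2.29 towards 2.50.

## 6 Discussion

The 50% rule need not be confined to the last interim analysis. It can be used at any or all of them, provided that the interim schedule is kept and the final critical value is obtained by error spending. The final decision then depends only on the unweighted $z$-statistic and the information actually reached, and can be calculated with standard group sequential software.

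Section 4 shows that neither proviso can simply be dropped. This does not contradict the simulations of Chen et al. (2004). A particular sample size rule may raise the conditional error near the threshold and lower it by more elsewhere. Result (11) applies to every rule that respects the threshold, including rules that were not specified in advance.

The results concern validity only. Whether a given rule uses additional patients efficiently is a separate question (Jennison and Turnbull, 2015). The proofs also require normal statistics with known variance and one-sided efficacy bounds. I have not obtained corresponding results for the $t$-test or for binding futility bounds.

## References

Broberg, P. (2013). Sample size re-assessment leading to a raised sample size does not inflate type I error rate under mild conditions. *BMC Medical Research Methodology*, 13:94.

Burman, C.-F. and Sonesson, C. (2006). Are flexible designs sound? *Biometrics*, 62:664–669.

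Chen, Y. H. J., DeMets, D. L., and Lan, K. K. G. (2004). Increasing the sample size when the unblinded interim result is promising. *Statistics in Medicine*, 23:1023–1038.

Cui, L., Hung, H. M. J., and Wang, S.-J. (1999). Modification of sample size in group sequential clinical trials. *Biometrics*, 55:853–857.

Ellis, R. S., Monroe, J. L., and Newman, C. M. (1976). The GHS and other correlation inequalities for a class of even ferromagnets. *Communications in Mathematical Physics*, 46:167–182.

Gao, P., Ware, J. H., and Mehta, C. (2008). Sample size re-estimation for adaptive sequential design in clinical trials. *Journal of Biopharmaceutical Statistics*, 18:1184–1196.

Griffiths, R. B., Hurst, C. A., and Sherman, S. (1970). Concavity of magnetization of an Ising ferromagnet in a positive external field. *Journal of Mathematical Physics*, 11:790–795.

Helffer, B. and Sjöstrand, J. (1994). On the correlation for Kac-like models in the convex case. *Journal of Statistical Physics*, 74:349–409.

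Jennison, C. and Turnbull, B. W. (2000). *Group Sequential Methods with Applications to Clinical Trials*. Chapman & Hall/CRC, Boca Raton.

Jennison, C. and Turnbull, B. W. (2015). Adaptive sample size modification in clinical trials: start small then ask for more? *Statistics in Medicine*, 34:3793–3810.

Lan, K. K. G. and DeMets, D. L. (1983). Discrete sequential boundaries for clinical trials. *Biometrika*, 70:659–663.

Lehmacher, W. and Wassmer, G. (1999). Adaptive sample size calculations in group sequential trials. *Biometrics*, 55:1286–1290.

Mehta, C. R. and Pocock, S. J. (2011). Adaptive increase in sample size when interim results are promising: a practical guide with examples. *Statistics in Medicine*, 30:3267–3284.

Müller, H.-H. and Schäfer, H. (2001). Adaptive group sequential designs for clinical trials: combining the advantages of adaptive and of classical group sequential approaches. *Biometrics*, 57:886–891.

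O'Brien, P. C. and Fleming, T. R. (1979). A multiple testing procedure for clinical trials. *Biometrics*, 35:549–556.

Pocock, S. J. (1977). Group sequential methods in the design and analysis of clinical trials. *Biometrika*, 64:191–199.

Proschan, M. A. and Hunsberger, S. A. (1995). Designed extension of studies based on conditional power. *Biometrics*, 51:1315–1324.

Tallis, G. M. (1961). The moment generating function of the truncated multi-normal distribution. *Journal of the Royal Statistical Society, Series B*, 23:223–229.

Wang, S. K. and Tsiatis, A. A. (1987). Approximately optimal one-parameter boundaries for group sequential trials. *Biometrics*, 43:193–199.

# Appendix

## A Moments of a truncated normal distribution

Let $J$ be a symmetric positive definite matrix with nonpositive off-diagonal entries, and let $u_i\in(-\infty,\infty]$. Suppose that $X$ has density

$$
p_h(x)\propto\exp\left(h^\top x-\tfrac12x^\top Jx\right)\prod_i1\{x_i<u_i\}, \tag{17}
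$$

with mean $\mu(h)$. Integrating $\partial p_h/\partial x_i=(h-Jx)_i\,p_h$ over the support gives $f_i=(h-J\mu)_i$. Here $f_i$ is the marginal density of $X_i$ at $u_i$, which is positive if $u_i$ is finite and is taken to be zero otherwise. This is the formula of Tallis (1961),

$$
\mu=J^{-1}h-J^{-1}f. \tag{18}
$$

The function $\mu$ is smooth, and its first two derivatives are the second and third central moments of $X$. I now show that, for all indices $i,a,b$,

$$
\frac{\partial\mu_i}{\partial h_a}=\operatorname{Cov}(X_i,X_a)\ge0,\qquad
\frac{\partial^2\mu_i}{\partial h_a\partial h_b}=E\{(X_i-\mu_i)(X_a-\mu_a)(X_b-\mu_b)\}\le0. \tag{19}
$$

The first inequality is the familiar positive association. The second is a one-sided form of the inequality of Griffiths et al. (1970), which Ellis et al. (1976) proved for even potentials whose derivative is convex on the positive half-line. The proof below differentiates a Langevin diffusion, a standard device related to the representation of Helffer and Sjöstrand (1994).

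For $\lambda>0$ put

$$
V_i(x)=\int_{-\infty}^x\log\left(1+e^{\lambda(y-u_i)}\right)dy,
$$

with $V_i=0$ if $u_i=\infty$. Then $V_i\ge0$, $0\le V_i''\le\lambda$ and $V_i'''\ge0$. Let $B$ be a standard vector Brownian motion and consider

$$
dY=\{h-JY-V'(Y)\}\,d\tau+\sqrt2\,dB,\qquad Y(0)=0,
$$

where $V'(Y)$ has components $V_i'(Y_i)$. The drift is smooth and globally Lipschitz and the noise is additive. For each path of $B$, the solution $Y(\tau)$ is therefore a smooth function of $h$.

Put $H=J+\operatorname{diag}\{V_i''(Y_i)\}$ and let $e_a$ be the $a$th unit vector. The derivatives $Y^a=\partial Y/\partial h_a$ and $Y^{ab}=\partial^2Y/\partial h_a\partial h_b$ start at zero and satisfy

$$
\frac{dY^a}{d\tau}=-HY^a+e_a,\qquad
\frac{dY^{ab}}{d\tau}=-HY^{ab}-\big(V_i'''(Y_i)\,Y_i^aY_i^b\big)_i .
$$

For a sufficiently large constant $C$, all entries of $CI-H$ are nonnegative at all times. The transition matrices of the linear system $dy/d\tau=-Hy$ hence have nonnegative entries. Variation of constants gives first $Y^a\ge0$ and then $Y^{ab}\le0$, componentwise. Consequently, for positive increments in the coordinates of $h$, the first differences of $E\,Y(\tau)$ are nonnegative and its second differences, including mixed ones, are nonpositive.

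The diffusion has a stationary density proportional to $\exp\{h^\top x-x^\top Jx/2-\sum_iV_i(x_i)\}$. Since the $V_i$ are convex, two solutions driven by the same $B$ approach each other exponentially, at a rate no smaller than the least eigenvalue of $J$. Comparison with a stationary solution shows that $E\,Y(\tau)$ converges to the stationary mean.

Finally let $\lambda\to\infty$. Then $V_i(x)\to0$ for $x<u_i$ and $V_i(x)\to\infty$ for $x>u_i$. By dominated convergence the stationary mean tends to $\mu(h)$. The signs of the differences are preserved in both limits, and (19) follows because $\mu$ is smooth.

## B Proof of results (6) to (9)

Write $\Delta=T-t_k$ and $u=u(T)$. The density (4) is of the form (17), with $J$ tridiagonal and $J_{i-1,i}=-1/(t_i-t_{i-1})$. Without truncation it is the distribution of a Brownian bridge from $(0,0)$ to $(T,u)$. Thus $(J^{-1}h)_j=t_ju/T$ and $(J^{-1})_{ij}=\min(t_i,t_j)-t_it_j/T>0$, and (18) gives (6).

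Result (8) is trivial for $j=k$. For $j<k$, the conditional distribution of $(X_{j+1},\dots,X_k)$ given $X_j=w$ is again of the form (17). It depends on $w$ only through the additive term $w/(t_{j+1}-t_j)$ in $h_{j+1}$. So (8) follows from (19) with $i=k$ and $a=b=j+1$.

To prove (9), note that for any smooth bound $v=v(T)$,

$$
\frac{\partial}{\partial T}\left\{1-\Phi\left(\frac{v-x}{\sqrt\Delta}\right)\right\}
=\frac{\varphi_\Delta(v-x)}{2\Delta}\,(v-2\Delta v'-x). \tag{20}
$$

Under $\theta=0$ and given $W(t_j)=w$, let $q_j(w,dx)$ be the probability that $W(t_k)\in dx$ and that no bound is crossed at analyses $j+1,\dots,k$. For $j=k$ this is the point mass at $w$. Equation (1) reads

$$
\int\left\{1-\Phi\left(\frac{u-x}{\sqrt\Delta}\right)\right\}q_0(0,dx)=\alpha-\alpha_0 .
$$

The left side is smooth in $(u,T)$, has a negative derivative in $u$, and decreases from $1-\alpha_0$ to 0. Hence $u(T)$ is unique and smooth. After normalisation, $\varphi_\Delta(u-x)\,q_0(0,dx)$ is the distribution of $X_k$ under (4). Differentiating the last equation with (20) therefore gives

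$$
u-2\Delta u'=m_k(T). \tag{21}
$$

For $w<u_j$, the conditional error $A_j(w,T)$ is the sum of a term free of $T$ and the same integral taken with respect to $q_j(w,dx)$. Put

$$
D_j(w,T)=\int\varphi_\Delta(u-x)\,q_j(w,dx)>0 .
$$

Then $\varphi_\Delta(u-x)\,q_j(w,dx)/D_j(w,T)$ is the conditional distribution of $X_k$ given $X_j=w$ under (4), and has mean $g_j(w)$. Equations (20) and (21) now give (9).

For (7), put $d=u-m_k(T)$ and $R=X_k-m_k(T)$. By (6) we have $d\ge u\,(1-t_k/T)>0$, and by (21) $u'=d/(2\Delta)$. The derivative of the exponent in (4) with respect to $T$ is

$$
\frac{(u-X_k)^2}{2\Delta^2}-\frac{u'(u-X_k)}{\Delta}
=\frac{(d-R)^2-d(d-R)}{2\Delta^2}=\frac{R^2-dR}{2\Delta^2}.
$$

The support of (4) does not depend on $T$, so

$$
\frac{d\,m_j(T)}{dT}=\frac{\operatorname{Cov}(X_j,R^2)-d\,\operatorname{Cov}(X_j,X_k)}{2\Delta^2}.
$$

By (19), the first covariance is nonpositive and the second is nonnegative. This proves (7).

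Finally, (21) and (6) give

$$
\frac{d}{dT}\,\frac{u(T)}{\sqrt T}=\frac{t_ku/T-m_k(T)}{2\Delta\sqrt T}\ge0 .
$$

As $T\to\infty$, the statistic $W(T)/\sqrt T$ becomes independent of the interim results. Equation (1) then yields the limit stated in Section 5.

## C Proof of result (11)

Let $\mathcal F_j$ denote what is known at analysis $j$, including the choice of $T_j$. Put $M_j=1$ if $H_0$ has been rejected by then, and $M_j=A_j(W(t_j),T_j)$ otherwise. Put $M_0=\alpha$, the rejection probability of the planned design under $\theta=0$.

Suppose that the trial has not stopped by analysis $j<k$. Under $\theta=0$, the Markov property gives

$$
E\{A_{j+1}(W(t_{j+1}),T_j)\mid\mathcal F_j\}=M_j .
$$

The function $A_{j+1}(w,T)$ is nondecreasing in $w$, because shifting a path upwards cannot remove a rejection. Under $\theta<0$ the left side is therefore at most $M_j$. By (10) and the assumption on the sample size rule,

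$$
M_{j+1}\le A_{j+1}(W(t_{j+1}),T_j).
$$

Hence $E_\theta(M_{j+1}\mid\mathcal F_j)\le M_j$ for all $\theta\le0$, and this also holds trivially after a rejection. Given $\mathcal F_k$, the probability of an eventual rejection is at most $M_k$. It follows that $\Pr_\theta(\text{reject }H_0)\le E_\theta M_k\le\alpha$.

## D Proof of results in Section 4

*Keeping the critical value.* For $v(T)=c\sqrt T$ we have $v-2\Delta v'=t_kv/T$. Since $v(T_0)=u(T_0)$, the derivation of (9) gives (13).

Given $X_j=w_0=t_ju(T_0)/T_0$, the untruncated bridge has mean $t_ku(T_0)/T_0$ at time $t_k$, and all its covariances at the later interim analyses are positive. If one of the later interim bounds is finite, (18) gives $g_j(w_0)<t_ku(T_0)/T_0$. Thus (13) is positive at $w_0$, and Section 2.2 provides the required rule.

For (14), let $k\ge2$ and $T_0=1$. Take $t_j=\varepsilon^{k-j}$ and $u_j=\infty$ for $j<k$, and $t_k=1-\varepsilon$. Use a common critical value $c$ at $t_k$ and $T_0$, chosen to give level $\alpha$. Increase the final information to $1/\varepsilon$ if conditional power is at least 50% at any of the first $k-1$ analyses.

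As $\varepsilon\to0$, the correlation of the $z$-statistics at $1-\varepsilon$ and 1 tends to one, so $c\to z_\alpha$. The $z$-statistics at $t_1,\dots,t_k$ and $1/\varepsilon$ become independent, and the thresholds $c\sqrt{t_j}$ for $j<k$ tend to zero. The probability of an increase thus tends to $1-2^{1-k}$. The limiting rejection probability is $\alpha+\alpha(1-\alpha)$ with an increase and $\alpha$ without one, which gives (14).

For the upper bound, interim rejections have probability $\alpha_0<\alpha$. Now imagine continuing every trial to its final analysis, with no further changes after an interim rejection. Result (11), applied with all $u_i=\infty$ at level $1-\Phi(c)$, bounds the probability of a final rejection by $1-\Phi(c)\le\alpha$. The total is below $2\alpha$.

*Postponing the interim analyses.* Under $\theta=0$, the process $\tilde W(t)=W(\gamma t)/\sqrt\gamma$ is a standard Brownian motion. A rejection after analysis $j$ occurs if and only if $\tilde W(t_{j+1})\ge U$, where

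$$
U=\min_{j<i\le k+1}\left[u_i-\{\tilde W(t_i)-\tilde W(t_{j+1})\}\right]\le u_{j+1}.
$$

The variable $U$ is independent of $\tilde W$ up to time $t_{j+1}$, and its distribution does not depend on $\gamma$. With $\delta=\gamma t_{j+1}-t_j$, the conditional error is $E[1-\Phi\{(\sqrt\gamma\,U-w)/\sqrt\delta\}]$. Its derivative in $\gamma$ is

$$
\frac{t_{j+1}}{2\delta}\,E\left\{\varphi_\delta(\sqrt\gamma\,U-w)\left(\frac{t_j\,U}{\sqrt\gamma\,t_{j+1}}-w\right)\right\}. \tag{22}
$$

Since $\alpha<1/2$ we have $u_{j+1}>0$, and so $U/\sqrt\gamma\le u_{j+1}$ for all $\gamma\ge1$. Under (15), the derivative (22) is therefore nonpositive.

In the example with three analyses, $U=\min(u_2,u_3-N)$ with $N$ standard normal, and $u_3=3w$. At $\gamma=1$, expression (22) equals $\tfrac12E\{\varphi(U-w)(U-2w)\}$. The variable $U$ has density $\varphi(u_3-y)$ for $y<u_2$ and an atom of size $\Phi(u_3-u_2)$ at $u_2$. Because

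$$
\frac{d}{dy}\,\varphi(y-w)\,\varphi(3w-y)=-2(y-2w)\,\varphi(y-w)\,\varphi(3w-y),
$$

the continuous part contributes $-\tfrac12\varphi(u_2-w)\varphi(u_3-u_2)$ to the expectation. Adding the atom gives (16).

If $\alpha\le0.05$ and $\sqrt{2/3}\,u_3\le u_2\le u_3$, then $\Phi(u_3-u_2)\ge1/2$ and

$$
u_2-2w\ge\left(\sqrt{2/3}-2/3\right)\sqrt3\,z_{0.05}>0.42>\varphi(0)\ge\varphi(u_3-u_2).
$$

Hence (16) is positive, and the argument of Section 2.2 applies with $\gamma$ in place of $T$.
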